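\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CZ}{\C/\Z}
\newcommand{\h}{\mathbf{h}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\wDd}{\widetilde{\mathcal{D}}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\setof}[2]{\{#1\,;\,#2\}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{compl}[equation]{Complement}
\theoremstyle{definition}
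\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{Horn maps and local semi-conjugacies on parabolic basins:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}

By the work of \'Ecalle, Voronin, Martinet and Ramis, a simple parabolic
point is classified by the germs of its horn map at the two ends of the
cylinder. Ch\'eritat and Le~Meur, extending a result of Lanford and
Yampolsky, considered horn maps on the whole top and bottom components of
their domains. They proved that the horn map of $f_1$ factors there through
that of $f_2$, up to a translation, exactly when $f_1$ is locally
semi-conjugate to $f_2$ on their immediate basins, and that invertible
factorizations correspond to local pseudo-conjugacies. In this article we
give a short proof of both statements, for any number of petals. It rests on
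a uniqueness lemma for holomorphic families of orbits and on one normal
family, obtained by dividing by a backward orbit that avoids the basin.

\tableofcontents

\section{Introduction}

\subsection{Classical results}

Consider a holomorphic map $f$ from an open neighborhood of $0\in\C$ to $\C$,
with $f(z)=z+az^2+\cdots$ and $a\neq0$. The domain of $f$ is arbitrary and is
part of the data. The \emph{basin} $B$ consists of the points whose orbit is
defined for all times and tends to $0$ without hitting it. The
\emph{immediate basin} $B^0$ is the component of $B$ that contains a germ of
the attracting axis. The \emph{horn map} $\h$, defined in
Section~\ref{ss:horn}, sends an open subset $\Dd$ of $\CZ$ to $\CZ$. We write
$\Dd^\pm$ for the component of $\Dd$ that contains a punctured neighborhood
of $\pm i\infty$. These two components may be equal. Throughout, $f_1$ and
$f_2$ are two such maps, their objects carry the index $1$ or $2$, and
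$T_\sigma(w)=w+\sigma$.

The germs at $\pm i\infty$ of the lifted horn map, taken up to translations,
determine $f$ up to local conjugacy \cite{Ec,Vor,MR}. The next result, due to
Lanford and Yampolsky \cite[Proposition~3.16]{LY} and quoted here in the form
given in \cite{CLM}, goes beyond germs.

\begin{theorem}
Let $\phi:B_1^0\to B_2^0$ be a biholomorphism conjugating $f_1$ to $f_2$, with
$\phi(z)\to0$ and $\phi^{-1}(z)\to0$ as $z\to0$. Then there are
$\sigma\in\CZ$ and biholomorphisms $\psi^\pm:\Dd_1^\pm\to\Dd_2^\pm$ such that
\begin{equation}\label{eq:main}
  \h_2\circ\psi^\pm=T_\sigma\circ\h_1\quad\text{on }\Dd_1^\pm .
\end{equation}
\end{theorem}

Ch\'eritat and Le~Meur \cite{CLM} removed the continuity assumption and found
the exact dynamical meaning of \eqref{eq:main}. The definitions and the two
statements below are theirs. Our contribution is the proof.

\subsection{First statement: semi-conjugacy}

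If $U$ is an open neighborhood of $0$, let $U^0$ be the component of
$U\cap B$ that contains a germ of the attracting axis. It is contained in
$B^0$.

\begin{definition}
A \emph{local semi-conjugacy on immediate basins} from $f_1$ to $f_2$, or
\emph{local semi-conjugacy} for short, is a holomorphic map
$\phi:U_1^0\to B_2^0$, for some open neighborhood $U_1$ of $0$, such that
$\phi(f_1(z))=f_2(\phi(z))$ whenever $z$ and $f_1(z)$ both lie in $U_1^0$.
\end{definition}

Nothing is assumed about the behavior of $\phi$ at $0$.

\begin{theorem}[{\cite[Theorem~1.4]{CLM}}]\label{t:main}
A local semi-conjugacy from $f_1$ to $f_2$ exists if and only if there are
$\sigma\in\CZ$ and holomorphic maps $\psi^\pm:\Dd_1^\pm\to\Dd_2^\pm$
satisfying \eqref{eq:main}.
\end{theorem}

We also recover the expansion $\psi^\pm(w)=w+\rho^\pm+o(1)$ at $\pm i\infty$
of \cite[Lemma~1.5]{CLM}, see Corollary~\ref{c:unique}.

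\subsection{Second statement: pseudo-conjugacy}

Let $B_i^0/f_i$ be the quotient of $B_i^0$ in which two points are identified
when their forward orbits meet. Every orbit of $B_1^0$ eventually stays in
$U_1^0$, so a local semi-conjugacy $\phi$ induces a map
$\overline\phi:B_1^0/f_1\to B_2^0/f_2$.

\begin{definition}
A \emph{local pseudo-conjugacy} is a pair of local semi-conjugacies, $\phi$
from $f_1$ to $f_2$ and $\phi'$ from $f_2$ to $f_1$, whose induced maps are
inverse to each other.
\end{definition}

\begin{compl}[{\cite[Complement~1.9]{CLM}}]\label{t:compl}
A local pseudo-conjugacy between $f_1$ and $f_2$ exists if and only if
\eqref{eq:main} holds for some $\sigma\in\CZ$ and some biholomorphisms
$\psi^\pm:\Dd_1^\pm\to\Dd_2^\pm$.
\end{compl}

\subsection{Comparison with the original proof}

Call \emph{orbit map} a holomorphic map $k$ with values in $B$ that satisfies
$k(w+1)=f(k(w))$. Three facts about such maps replace most of the apparatus
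of \cite{CLM}.

\begin{enumerate}
\item An orbit map is determined by its attracting Fatou coordinate
(Lemma~\ref{l:unique}). This follows at once from the identity theorem, and
it settles every compatibility question in the proof. We therefore need
neither the study of images of petals under $\phi$
\cite[\S\S3.2--3.3]{CLM} nor the case analysis of the singularities of
$\psi^\pm$ \cite[Lemma~1.5]{CLM}, on which the original proof of the converse
depends. The converse becomes a direct gluing argument.

\item On a right half-plane, the Fatou coordinate of an orbit map is a
translation (Proposition~\ref{p:forward}). In \cite[\S4]{CLM} the
corresponding step takes Hausdorff limits of rescaled basins and of rescaled
orbits, in order to find an equivalent of $\phi$ in sectors. We need only a
linear upper bound, which equicontinuity provides, and Liouville's theorem.

\item If one backward orbit of an orbit map tends to $0$ along the repelling
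axis, then they all do (Proposition~\ref{p:backward}). This comes from the
same normal family as the previous fact, together with Hurwitz's theorem. It
produces $\psi^\pm$ on its whole domain in one step, in place of the
pointwise construction, the openness and independence lemmas and the
hyperbolic length estimates of \cite[\S5.1]{CLM}.
\end{enumerate}

We keep several ideas from \cite{CLM}, and reprove what we use: the phase of
a semi-conjugacy, the expression of $\psi^\pm$ through backward orbits, the
two formulas defining $\phi$ in the converse, and the connectedness arguments
that locate $U^0$ (\S3.1 there). A backward orbit outside the basin is also
what makes Montel's theorem applicable in \cite[\S4]{CLM}. That article
refers to Le~Meur's thesis, which we have not consulted, for variants of some
steps. For self-maps of the disk, a statement related to the second fact is
\cite[Theorem~4.1]{CDG}, and conjugacies are built from backward orbits in
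\cite{PC}. We do not use these results.

\subsection{Structure of the paper}

Section~\ref{s:theory} collects the classical material needed to define horn
maps. Orbit maps and their uniqueness are treated in Section~\ref{s:orbit},
and the normal family in Section~\ref{s:montel}. Theorem~\ref{t:main} and
Complement~\ref{t:compl} are proved in Section~\ref{s:proof}, and extended to
several petals in Section~\ref{s:several}.

\section{Parabolic point theory}\label{s:theory}

Nothing in this section is new. After a linear change of variable we may
assume that $f(z)=z-z^2+\cdots$, so the attracting axis is $\R_{>0}$.

\subsection{Fatou coordinates}

For $M,\eps>0$ put
\begin{gather*}
  S_M=\setof{w\ne M}{|\arg(w-M)|<3\pi/4},\qquad
  H_M^\pm=\setof{w}{\pm\Im w>M},\\
  \Sigma_\eps=\setof{z}{0<|z|<\eps,\ |\arg z|<2\pi/3}.
\end{gather*}
The only dynamical result we quote is the existence of Fatou coordinates; see
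\cite[\S10]{Mil}, and \cite[\S2.1]{LY} for wide sectors and asymptotics. We
state it for the inverse maps.

\begin{theorem}[Leau, Fatou]\label{t:LF}
For $S=S_{M_0}$ with $M_0$ large enough, there are injective holomorphic maps
$\alpha:S\to\C^*$ and $\Psi:-S\to\C^*$ with the following properties.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} $f(\alpha(w))=\alpha(w+1)$ on $S$, and
  $f(\Psi(w-1))=\Psi(w)$ on $-S$.
\item\label{F2} $\alpha(w)\sim1/w$ and $\Psi(w)\sim1/w$ as $w\to\infty$ in
  their domains.
\item\label{F3} For some $\eps_0>0$, the inverses $\Phi=\alpha^{-1}$ and
  $\beta=\Psi^{-1}$ are defined on $\Sigma_{\eps_0}$ and on
  $-\Sigma_{\eps_0}$ respectively, and are equivalent to $1/z$ as $z\to0$ in
  these sectors.
\item\label{F4} Every orbit in $B$ enters $\alpha(S)$.
\end{enumerate}
\end{theorem}

We use the same $S$ and $\eps_0$ for $f_1$ and $f_2$. By \ref{F3} we can
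decrease $\eps_0$ so that $\beta(z)+1\in-S$ on $-\Sigma_{\eps_0}$. Then
\ref{F1} gives
\begin{equation}\label{eq:beta}
  \beta\circ f=\beta+1\quad\text{on }-\Sigma_{\eps_0}.
\end{equation}

The basin is the union of the iterated preimages of $\alpha(S)$, so it is
open, and $\Phi$ extends holomorphically to $B$ with $\Phi\circ f=\Phi+1$.
Locally uniformly on $B$, for $n$ large,
\begin{equation}\label{eq:orbit}
  f^n(z)=\alpha(\Phi(z)+n)\sim1/n .
\end{equation}
In particular $\Phi$ induces a bijection from $B^0/f$ to $\CZ$.

\begin{remark}\label{r:U0}
A connected subset of $U\cap B$ that contains a forward orbit lies in $U^0$.
Indeed $\Sigma_\eps\subset U^0$ for $\eps$ small, and the orbit enters
$\Sigma_\eps$ by \eqref{eq:orbit}. For $U=\C$ we have $U^0=B^0$.
\end{remark}

\subsection{Horn maps}\label{ss:horn}

Extend $\Psi$ by $\Psi(w)=f^n(\Psi(w-n))$ wherever this makes sense. The set
$\wDd=\Psi^{-1}(B)$ is open and satisfies $\wDd+1=\wDd$. The \emph{lifted horn
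map} $h=\Phi\circ\Psi:\wDd\to\C$ commutes with $T_1$. Through the projection
$\pi_\Z:\C\to\CZ$ it induces the horn map $\h$ on $\Dd=\pi_\Z(\wDd)$. Other
choices of Fatou coordinates compose $\h$ with translations, which does not
affect our statements.

\begin{lemma}\label{l:ends}
For $M$ large, $H_M^\pm\subset\wDd$. There are constants $c^\pm$ such that
\[
  h(w)=w+c^\pm+o(1)\quad\text{and}\quad\Psi(w)\to0
\]
as $\Im w\to\pm\infty$, uniformly in $\Re w$.
\end{lemma}

\begin{proof}
For $0\le\Re w\le1$ and $|\Im w|$ large, \ref{F2} and \ref{F3} give
$\Psi(w)\in\Sigma_{\eps_0}$ and $h(w)\sim w$. Hence $H^\pm_M\subset\wDd$, and
the periodic function $h(w)-w$ is $o(|\Im w|)$. As a function of
$e^{\pm2\pi iw}$, it therefore has a removable singularity at $0$. The limit
of $\Psi$ follows from \ref{F2}: directly if $\Re w\le0$, and through
$\Psi(w)=\alpha(h(w))$ if $\Re w\ge0$.
\end{proof}

The component $\wDd^\pm$ of $\wDd$ that contains $H^\pm_M$ is invariant under
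$T_{\pm1}$, so it equals $\pi_\Z^{-1}(\Dd^\pm)$. By the lemma, $\h$ extends to
a local biholomorphism at each end of the cylinder. Thus for $\sigma\in\C$
and $M$ large, the inverse branch of $h_2$ near $\pm i\infty$ defines a map
\begin{equation}\label{eq:chi}
  \chi^\pm=h_2^{-1}\circ(h_1+\sigma):H_M^\pm\to\wDd_2^\pm .
\end{equation}
It commutes with $T_1$, and $\chi^\pm(w)-w$ has a finite limit at
$\pm i\infty$.

\section{Orbit maps and immediate consequences}\label{s:orbit}

\begin{definition}
An \emph{orbit map} for $f$ is a holomorphic map $k:X\to B$, where
$X\subset\C$ is non-empty, open and connected, $X+1\subset X$, and
$k(w+1)=f(k(w))$ on $X$.
\end{definition}

Examples are $\alpha$ on $S$ and $\Psi$ on $\wDd^\pm$.

\begin{lemma}[Uniqueness]\label{l:unique}
Let $X$ be as above.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Two orbit maps $k,k':X\to B$ with $\Phi\circ k=\Phi\circ k'$ are equal.
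\item If $X+1=X$, two holomorphic maps $g,g':X\to\wDd$ that commute with
$T_1$ and satisfy $h\circ g=h\circ g'$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $w\in X$. By \ref{F4}, for $n$ large both maps send $w+n$ into the
open set $\alpha(S)$, on which $\Phi$ is injective. So $k=k'$ near $w+n$, and
hence on $X$.

(b) By (a), $\Psi\circ g=\Psi\circ g'$. Evaluating at $w-n$ gives
$\Psi(g(w)-n)=\Psi(g'(w)-n)$. For $n$ large both arguments lie in $-S$, where
$\Psi$ is injective.
\end{proof}

The sets $\wDd_1^\pm$ need not be simply connected, but solutions of
\eqref{eq:main} can be lifted to them by an explicit formula. From now on
$\sigma$ is a complex number, read modulo $\Z$ in \eqref{eq:main}.

\begin{lemma}[Lifts]\label{l:lift}
Fix a sign, and let $\psi:\Dd_1^\pm\to\Dd_2^\pm$ be a holomorphic solution of
\eqref{eq:main}. Then $\psi$ has a holomorphic lift
$\wt\psi:\wDd_1^\pm\to\wDd_2^\pm$ that commutes with $T_1$ and satisfies
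$h_2\circ\wt\psi=h_1+\sigma$.
\end{lemma}

\begin{proof}
Write $h_2(w)=w+d(\pi_\Z(w))$ with $d:\Dd_2\to\C$ holomorphic, and put
\[
  \wt\psi=h_1+\sigma-d\circ\psi\circ\pi_\Z .
\]
This map commutes with $T_1$. Since $\h_2(x)=x+d(x)$ modulo $\Z$, equation
\eqref{eq:main} says that $\pi_\Z\circ\wt\psi=\psi\circ\pi_\Z$. Therefore
$h_2\circ\wt\psi=\wt\psi+d\circ\psi\circ\pi_\Z=h_1+\sigma$.
\end{proof}

Lemma~\ref{l:unique}(b), applied on $\wDd_1^\pm$ and then on $H_M^\pm$, now
gives:

\begin{corollary}\label{c:unique}
For each $\sigma$ and each sign, \eqref{eq:main} has at most one holomorphic
solution. Its lift equals $\chi^\pm$ near $\pm i\infty$, and so has the form
$w+\rho^\pm+o(1)$ there.
\end{corollary}

\section{A normal family and two applications}\label{s:montel}

\begin{lemma}\label{l:pn}
There is a sequence $p_n\in\C^*\setminus B$ with $p_n\sim-1/n$.
\end{lemma}

\begin{proof}
Suppose $\wDd=\C$. Then $B$ contains
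$\Sigma_{\eps_0}\cup(-\Sigma_{\eps_0})$, which is a punctured disk. All
iterates of $f$ are thus defined for $|z|<\eps_0$, and by \eqref{eq:orbit}
they tend to $0$ uniformly on the circle $|z|=\eps_0/2$. Cauchy's estimate
gives $(f^n)'(0)\to0$, whereas $(f^n)'(0)=1$. So there is a point
$\omega\notin\wDd$, and we take $p_n=\Psi(\omega-n)$ for $n$ large.
\end{proof}

If $g$ is holomorphic with values in $B$, then $g/p_n$ omits $0$, $1$ and
$\infty$. By Montel's theorem, on any given domain, \emph{the maps $g/p_n$
form a normal family} for the spherical metric. Along forward orbits these
quotients tend to $-1$, and along the backward orbits that concern us they
tend to the omitted value $1$. We use the two cases in turn.

\subsection{Forward orbits}

\begin{proposition}\label{p:forward}
If $k$ is an orbit map on a half-plane $\Re w>M$, then $\Phi\circ k$ is a
translation.
\end{proposition}

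\begin{proof}
The map $G=\Phi\circ k$ commutes with $T_1$, so it extends to an entire
function that does too. For $n$ large, the maps
$\kappa_n(\zeta)=k(n+n\zeta)/p_n$ are defined for $|\zeta|<1/2$. They form a
normal family, so they are equicontinuous at $0$, and $\kappa_n(0)\to-1$ by
\eqref{eq:orbit}. Hence there is $\delta\in(0,1/2)$ such that, for all large
$n$,
\begin{equation}\label{eq:equi}
  |n\,k(n+w)-1|<1/2\quad\text{whenever }|w|\le\delta n .
\end{equation}
Such a point $k(n+w)$ lies in $\Sigma_{\eps_0}$ and has modulus between
$1/(2n)$ and $3/(2n)$. By \ref{F3}, for $n$ large,
\[
  |G(w)|=|\Phi(k(n+w))-n|\le4n\quad\text{whenever }|w|\le\delta n .
\]
So $G$ grows at most linearly, and is affine by Liouville's theorem. An
affine map that commutes with $T_1$ is a translation.
\end{proof}

\subsection{Backward orbits}

\begin{proposition}\label{p:backward}
Let $k:X\to B$ be an orbit map with $X+1=X$. Suppose that
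$k(w_0-n)\sim-1/n$ for one point $w_0\in X$. Then $k=\Psi\circ g$ for a
holomorphic map $g:X\to\wDd$ that commutes with $T_1$.
\end{proposition}

\begin{proof}
The maps $\kappa_n(w)=k(w-n)/p_n$ form a normal family on $X$. They omit $1$,
and $\kappa_n(w_0)\to1$. By Hurwitz's theorem, every limit of a subsequence
is the constant $1$, so $\kappa_n\to1$ locally uniformly. Thus
$k(w-n)\in-\Sigma_{\eps_0}$ for $n$ large, locally uniformly in $w$. By
\eqref{eq:beta},
\[
  g(w)=\beta(k(w-n))+n
\]
does not depend on the large integer $n$. So $g$ is holomorphic and commutes
with $T_1$. Finally $\Psi(g(w)-n)=k(w-n)\in B$, which shows that
$g(w)\in\wDd$ and, on applying $f^n$, that $\Psi(g(w))=k(w)$.
\end{proof}

\section{Proof of Theorem~\ref{t:main} and Complement~\ref{t:compl}}
\label{s:proof}

Say that a local semi-conjugacy $\phi$ has \emph{phase} $\sigma\in\C$ if
\[
  \Phi_2\circ\phi=\Phi_1+\sigma\quad\text{on }U_1^0 .
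\]
Under the identifications $B_i^0/f_i\simeq\CZ$, the induced map
$\overline\phi$ is then $T_\sigma$. So two local semi-conjugacies in opposite
directions, with phases $\sigma$ and $\sigma'$, form a local pseudo-conjugacy
exactly when $\sigma+\sigma'\in\Z$.

\subsection{Direct implication}

\begin{proposition}\label{p:direct}
Every local semi-conjugacy $\phi:U_1^0\to B_2^0$ has a phase $\sigma$, and
for this $\sigma$ equation \eqref{eq:main} has holomorphic solutions
$\psi^\pm:\Dd_1^\pm\to\Dd_2^\pm$.
\end{proposition}

\begin{proof}
\emph{The phase.} By \ref{F2} and Remark~\ref{r:U0}, $\alpha_1$ sends some
right half-plane into $U_1^0$. On that half-plane $\phi\circ\alpha_1$ is an
orbit map for $f_2$, so $\Phi_2\circ\phi\circ\alpha_1=T_\sigma$ for some
$\sigma$, by Proposition~\ref{p:forward}. Thus $\Phi_2\circ\phi=\Phi_1+\sigma$
on a non-empty open subset of $U_1^0$, and hence on all of $U_1^0$.

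\smallskip
\emph{An orbit map on $\wDd_1^\pm$.} Fix a sign. Let $H=H_M^\pm$, with $M$ so
large that $\chi^\pm$ is defined on $H$ and $\Psi_1(H)\subset U_1$
(Lemma~\ref{l:ends}). By Remark~\ref{r:U0}, $\Psi_1(H)\subset U_1^0$. Every
point of $\wDd_1^\pm$ is interior to a compact connected set
$K\subset\wDd_1^\pm$ that meets $H$. The set $\Psi_1(K-n)$ is connected, lies
in $B_1$ and meets $\Psi_1(H)$. For $n$ large it lies in $U_1$ by \ref{F2},
and therefore in $U_1^0$. So, locally uniformly on $\wDd_1^\pm$,
\[
  k(w)=f_2^n\circ\phi\circ\Psi_1(w-n)
\]
is defined for all large $n$, and it is independent of $n$ by the
semi-conjugacy relation. It is an orbit map for $f_2$, and
$\Phi_2\circ k=h_1+\sigma$.

\smallskip
\emph{Factorization.} On $H$, the orbit map $\Psi_2\circ\chi^\pm$ also has
Fatou coordinate $h_1+\sigma$, so it equals $k$ by Lemma~\ref{l:unique}(a).
For $w_0\in H$ this gives
\[
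  k(w_0-n)=\Psi_2(\chi^\pm(w_0)-n)\sim-1/n .
\]
By Proposition~\ref{p:backward}, $k=\Psi_2\circ g$ with
$g:\wDd_1^\pm\to\wDd_2$ commuting with $T_1$. Then $h_2\circ g=h_1+\sigma$.
By Lemma~\ref{l:unique}(b), $g=\chi^\pm$ on $H$, so the connected set
$g(\wDd_1^\pm)$ lies in $\wDd_2^\pm$. The map induced by $g$ on the cylinder
is the required $\psi^\pm$.
\end{proof}

\begin{compl}
If $(\phi,\phi')$ is a local pseudo-conjugacy, these maps $\psi^\pm$ are
biholomorphisms.
\end{compl}

\begin{proof}
Let $\psi'^\pm:\Dd_2^\pm\to\Dd_1^\pm$ be the maps given by $\phi'$. The two
phases add up to an integer, so $\h_1\circ\psi'^\pm\circ\psi^\pm=\h_1$ on
$\Dd_1^\pm$. Corollary~\ref{c:unique}, applied to the pair $(f_1,f_1)$, gives
$\psi'^\pm\circ\psi^\pm=\id$. By symmetry $\psi^\pm\circ\psi'^\pm=\id$.
\end{proof}

\subsection{Converse implication}

\begin{proposition}\label{p:converse}
Let $\sigma\in\C$, and suppose that holomorphic maps
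$\psi^\pm:\Dd_1^\pm\to\Dd_2^\pm$ satisfy \eqref{eq:main}. Then there is a
local semi-conjugacy from $f_1$ to $f_2$ with phase $\sigma$.
\end{proposition}

\begin{proof}
\emph{Compatibility.} With the lifts of Lemma~\ref{l:lift},
$k^\pm=\Psi_2\circ\wt\psi^\pm$ is an orbit map on $\wDd_1^\pm$, and
$\Phi_2\circ k^\pm=h_1+\sigma$. The sets $\wDd_1^+$ and $\wDd_1^-$ are
disjoint or equal, and if they are equal then $k^+=k^-$ by
Lemma~\ref{l:unique}(a). So $k^+$ and $k^-$ define a single map $k$ on
$X=\wDd_1^+\cup\wDd_1^-$.

The sets $Y^\pm=S_M\cap H_M^\pm$ are convex and satisfy
$Y^\pm+1\subset Y^\pm$. For $M$ large, Lemma~\ref{l:ends} gives
$Y^\pm\subset\wDd_1^\pm$ and $h_1(Y^\pm)+\sigma\subset S$. By
Lemma~\ref{l:unique}(a) again,
\begin{equation}\label{eq:glue}
  k=\alpha_2\circ(h_1+\sigma)\quad\text{on }Y^+\cup Y^- .
\end{equation}

\smallskip
\emph{Definition of $\phi$.} Let $U_1$ be the disk $|z|<\eps$. The sectors
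$A=\Sigma_\eps$ and $R=-\Sigma_\eps$ cover $U_1\setminus\{0\}$, and overlap
where $\pi/3<|\arg z|<2\pi/3$. Using \ref{F3}, choose $\eps\le\eps_0$ so small
that
\[
  \Phi_1(A)+\sigma\subset S,\qquad
  \beta_1(A\cap R)\subset Y^+\cup Y^-,\qquad
  |\arg(f_1(z)/z)|<\pi/6\ \text{ on }A\cup R .
\]
The open set $W=\setof{z\in R}{\beta_1(z)\in X}$ contains $A\cap R$. Put
\[
  \phi=\begin{cases}
    \alpha_2\circ(\Phi_1+\sigma)&\text{on }A,\\
    k\circ\beta_1&\text{on }W.
  \end{cases}
\]
On $A\cap R$ we have $h_1\circ\beta_1=\Phi_1$, so the two formulas agree by
\eqref{eq:glue}. Thus $\phi:A\cup W\to B_2$ is holomorphic, and
$\Phi_2\circ\phi=\Phi_1+\sigma$.

\smallskip
\emph{Restriction to $U_1^0$.} The set $U_1\cap B_1$ is the disjoint union of
$A\cup W$ and $\setof{z\in R}{\beta_1(z)\in\wDd_1\setminus X}$. Both sets are
open, because $X$ is a union of components of $\wDd_1$. Hence
$U_1^0\subset A\cup W$, and we restrict $\phi$ to $U_1^0$.

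Suppose that $z$ and $f_1(z)$ lie in $U_1^0$. If $|\arg z|\le\pi/2$, both
points lie in $A$, and $\phi(f_1(z))=f_2(\phi(z))$ by the first formula and
\ref{F1}. Otherwise both lie in $R$, hence in $W$, and the same relation
follows from the second formula and \eqref{eq:beta}. Finally $\phi(U_1^0)$ is
a connected subset of $B_2$ containing a forward orbit, so it lies in $B_2^0$
by Remark~\ref{r:U0}.
\end{proof}

\begin{compl}
If moreover $\psi^+$ and $\psi^-$ are biholomorphisms, then $f_1$ and $f_2$
are locally pseudo-conjugate.
\end{compl}

\begin{proof}
We have $\h_1\circ(\psi^\pm)^{-1}=T_{-\sigma}\circ\h_2$ on $\Dd_2^\pm$. So the
proposition also gives a local semi-conjugacy from $f_2$ to $f_1$, with phase
$-\sigma$.
\end{proof}

Theorem~\ref{t:main} and Complement~\ref{t:compl} are proved.

\section{Parabolic points with several petals}\label{s:several}

Suppose now that $f'(0)$ is a root of unity of order $q$, and that $f^q$ is
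not the identity near $0$. Replace $f$ by $f^q$ and select one attracting
axis. A linear change of variable makes this axis $\R_{>0}$ and gives
$f(z)=z-z^{r+1}/r+\cdots$, where $r\ge1$ is the number of attracting axes.
Let $B$ be the set of points whose orbit tends to $0$ tangentially to the
selected axis, without hitting $0$. The sets $B^0$ and $U^0$, local
semi-conjugacies and local pseudo-conjugacies are defined from $B$ as before.
Put
\[
  \Sigma_\eps=\setof{z}{0<|z|<\eps,\ |\arg z|<2\pi/(3r)},\qquad
  \Sigma_\eps^\pm=e^{\mp i\pi/r}\,\Sigma_\eps .
\]

The references for Theorem~\ref{t:LF} cover this case. There is a map
$\alpha$ on $S$, and there is a map $\Psi^\pm$ on $-S$ for each of the two
adjacent repelling axes. Properties \ref{F1} and \ref{F4} are unchanged. In
\ref{F2} we have, with principal branches,
\[
  \alpha(w)\sim w^{-1/r},\qquad
  \Psi^\pm(w)\sim e^{\mp i\pi/r}(-w)^{-1/r}.
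\]
In \ref{F3}, the inverses $\Phi$ and $\beta^\pm$ are defined on
$\Sigma_{\eps_0}$ and $\Sigma^\pm_{\eps_0}$, and are equivalent to $z^{-r}$.
For $r=1$ we take $\Psi^+=\Psi^-$.

Let $\wDd^\pm$ be the component of $(\Psi^\pm)^{-1}(B)$ that contains
$H_M^\pm$ for $M$ large. Its image under $\Psi^\pm$ lies in $B^0$, by
Remark~\ref{r:U0}. The map $\Phi\circ\Psi^\pm$ induces the horn map $\h^\pm$
on $\Dd^\pm=\pi_\Z(\wDd^\pm)$.

\begin{theorem}[{\cite[\S7]{CLM}}]
Theorem~\ref{t:main} and Complement~\ref{t:compl} hold in this setting, for
arbitrary $r_1$ and $r_2$, with \eqref{eq:main} read as
$\h_2^\pm\circ\psi^\pm=T_\sigma\circ\h_1^\pm$.
\end{theorem}

\begin{proof}
In every argument concerning the end $\pm i\infty$, use $\Psi^\pm$,
$\beta^\pm$ and $\Sigma_\eps^\pm$ in place of $\Psi$, $\beta$ and
$-\Sigma_\eps$. Replace the equivalents $1/n$ and $-1/n$ by $n^{-1/r}$ and
$e^{\mp i\pi/r}n^{-1/r}$. Only three places need a further change.

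\emph{Lemma~\ref{l:pn}, when $r\ge2$.} For $\eps$ small, the sectors
$e^{\mp2\pi i/r}\Sigma_\eps$ lie in the basins of other axes, so they avoid
$B$. Since $\Sigma_\eps^\pm$ meets $e^{\mp2\pi i/r}\Sigma_\eps$, there is
$\omega^\pm\in-S$ with $\Psi^\pm(\omega^\pm)\notin B$. Take
$p_n^\pm=\Psi^\pm(\omega^\pm-n)$.

\emph{Proposition~\ref{p:forward}.} Dividing by $p_n^+$, we have
$\kappa_n(0)\to e^{i\pi/r}$. Equicontinuity gives
$|n^{1/r}k(n+w)-1|<1/(2r)$ in place of \eqref{eq:equi}. Then
$k(n+w)\in\Sigma_{\eps_0}$ and $|k(n+w)|^{-r}\le2n$, so the bound
$|G(w)|\le4n$ still holds.

\emph{Proposition~\ref{p:converse}, when $r=r_1\ge2$.} Let $R$ be the disjoint
union of $\Sigma_\eps^+$ and $\Sigma_\eps^-$. On $\Sigma_\eps^\pm$ use
$\beta_1^\pm$, $\wDd_1^\pm$ and $k^\pm$ in place of $\beta_1$, $X$ and $k$.
The maps $k^+$ and $k^-$ no longer have to be compared, and
$\beta_1^\pm(A\cap\Sigma_\eps^\pm)\subset Y^\pm$ for $\eps$ small. The
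connected set $U_1^0$ avoids $e^{\pm2\pi i/r}\Sigma_\eps$, so it lies in the
sector $|\arg z|\le4\pi/(3r)$, and hence in $A\cup R$. Splitting
$(A\cup R)\cap B_1$ into two open sets as before gives
$U_1^0\subset A\cup W$. Lastly, choose $\eps$ so that
$|\arg(f_1(z)/z)|<\pi/(6r)$. If $z$ and $f_1(z)$ lie in $U_1^0$, then both lie
in $A$ when $|\arg z|\le\pi/(2r)$, and both lie in the same sector
$\Sigma_\eps^\pm$ otherwise. The semi-conjugacy relation follows as before.
\end{proof}

\begin{thebibliography}{CDG25}

\bibitem[CDG25]{CDG}
M.~D. Contreras, S.~D\'iaz-Madrigal and P.~Gumenyuk.
Simultaneous linearization and centralizers of parabolic self-maps I: zero
hyperbolic step. arXiv:2508.02809, 2025.

\bibitem[CLM22]{CLM}
A.~Ch\'eritat and D.~Le~Meur.
Horn maps of holomorphic functions locally pseudo-conjugate on their
parabolic basins. arXiv:2210.11211, 2022.

\bibitem[\'Eca81]{Ec}
J.~\'Ecalle.
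\emph{Les fonctions r\'esurgentes, Tome II}.
Publications Math\'ematiques d'Orsay, 1981.

\bibitem[LY14]{LY}
O.~E. Lanford III and M.~Yampolsky.
\emph{Fixed Point of the Parabolic Renormalization Operator}.
SpringerBriefs in Mathematics, Springer, 2014. The section number \S2.1
refers to the preprint arXiv:1108.2801.

\bibitem[Mil06]{Mil}
J.~Milnor.
\emph{Dynamics in One Complex Variable}, third edition.
Annals of Mathematics Studies 160, Princeton University Press, 2006.

\bibitem[MR83]{MR}
J.~Martinet and J.-P. Ramis.
Classification analytique des \'equations diff\'erentielles non lin\'eaires
r\'esonnantes du premier ordre.
\emph{Ann. Sci. \'Ecole Norm. Sup.} (4), 16:571--621, 1983.

\bibitem[PC03]{PC}
P.~Poggi-Corradini.
Backward-iteration sequences with bounded hyperbolic steps for analytic
self-maps of the disk. arXiv:math/0308060, 2003.

\bibitem[Vor81]{Vor}
S.~M. Voronin.
Analytic classification of germs of conformal mappings
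$(\C,0)\to(\C,0)$ with identity linear part.
\emph{Funct. Anal. Appl.}, 15:1--13, 1981.

\end{thebibliography}

\end{document}
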